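# Bend, then choose: a short proof that cartesian bicategories with choice are categories of spans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonchi, Seeber and Sobociński proved that a cartesian bicategory with enough maps satisfies the axiom of choice if and only if it is the category of spans of its maps, taken up to mutual factorisation. We give a short proof from the axioms. Once a wire is bent, an inequality between two spans says that a certain relation is total, and a morphism between them is a map contained in that same relation. The axiom of choice is the step from the first statement to the second.

## 1. Previous results and what is new

Carboni and Walters [4, Theorem 3.5] showed that a functionally complete cartesian bicategory of relations is the bicategory of relations of its category of maps. Bonchi, Seeber and Sobociński [2, 3] proved an analogue for Guitart's construction $\mathsf{Span}^\sim$ [6].

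> **Theorem A** ([3, Theorem 4.11]). A cartesian bicategory $\mathcal B$ with enough maps satisfies the axiom of choice if and only if $\mathcal B\cong\mathsf{Span}^\sim\operatorname{Map}\mathcal B$.

The proof in [3], which its authors present as a simplification, is the baseline here; I know of no later one. It passes through tame bicategories, systems of covers and a second span construction. Beyond the basic theory of maps, it uses about twenty intermediate results.

A closely related theorem is due to Maietti, Pasquali and Rosolini [7]. An elementary existential doctrine with full weak comprehensions and comprehensive diagonals satisfies the rule of choice exactly when it is the doctrine of weak subobjects. To reach Theorem A from there, one also needs the correspondence between doctrines and cartesian bicategories [1], and a translation of the hypotheses and conclusion.

**What is new is the proof.**

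- The forward direction comes from one identity, (5), and one chain of equivalences, (6). Choice is used once.
- The converse reads the required map off the formula for composing spans. It does not determine the maps of $\mathsf{Span}^\sim\mathcal C$ or use its tensor product. As a result, it works for any biequivalence and also yields enough maps.
- Neither direction uses meets, surjective maps, tameness, covers or doctrines. The Frobenius law is used only to obtain the snake equations.

No result of the papers above is assumed. Section 3 proves the standard facts about maps that we need, and Section 4 proves the theorem. Section 5 compares the proofs. Section 6 is a supplement on the second reconstruction theorem of [3].

## 2. Definitions and statement

Composition is written from left to right, so $RS$ means "$R$, then $S$". We suppress associators and unitors, and omit subscripts that are determined by the types.

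A *locally ordered category* has partially ordered hom-sets and monotone composition. We write $F\dashv G$ if $1\le FG$ and $GF\le 1$. Right adjoints are unique, adjunctions compose, and $F\dashv G$ gives the rules

$$GR\le S\iff R\le FS,\qquad\qquad RF\le S\iff R\le SG. \tag{1}$$

A *biequivalence* of locally ordered categories is an essentially surjective functor that is an order isomorphism on each hom-set.

### Cartesian bicategories

As in [3], a *cartesian bicategory* is a locally ordered symmetric monoidal category $(\mathcal B,\otimes,I,\sigma)$, with $\otimes$ monotone, in which every object carries a cocommutative comonoid
$$\Delta\colon X\to X\otimes X,\qquad \top\colon X\to I,$$
subject to four axioms.

- **(A1)** $\Delta_{X\otimes Y}=(\Delta\otimes\Delta)(1\otimes\sigma\otimes1)$, $\ \top_{X\otimes Y}=\top\otimes\top$, and $\Delta_I=\top_I=1$.
- **(A2)** There are right adjoints $\Delta\dashv\nabla$ and $\top\dashv\iota$.
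- **(A3)** $(\Delta\otimes1)(1\otimes\nabla)=\nabla\Delta=(1\otimes\Delta)(\nabla\otimes1)$.
- **(A4)** $R\Delta\le\Delta(R\otimes R)$ and $R\top\le\top$ for every arrow $R$.

An arrow $R$ is *total* if $\top\le R\top$. It is a *map* if both inequalities in (A4) are equalities. Maps form a subcategory $\operatorname{Map}\mathcal B$. In $\mathcal B$, **lower-case Latin letters always denote maps**.

Put $\eta=\iota\Delta\colon I\to X\otimes X$ and $\varepsilon=\nabla\top\colon X\otimes X\to I$. The *converse* of $R\colon X\to Y$ is
$$R^\circ=(\eta_X\otimes1_Y)(1_X\otimes R\otimes1_Y)(1_X\otimes\varepsilon_Y)\colon Y\to X.$$
It is monotone in $R$. We say that $\mathcal B$

- has *enough maps* if every arrow $X\to I$ equals $v^\circ\top$ for some map $v\colon A\to X$;
- has *choice* if for every total $R$ there is a map $w\le R$.

### Spans

A *span* $(f,g)$ from $X$ to $Y$ in a category $\mathcal C$ is a pair $X\xleftarrow{f}A\xrightarrow{g}Y$. Spans from $X$ to $Y$ are preordered by
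$$(x,y)\preceq(f,g)\iff wf=x\text{ and }wg=y\text{ for some }w.$$
Write $[f,g]$ for the class of $(f,g)$ in the associated poset. A *weak pullback* of two arrows $g,h$ with common codomain is a span $(p,q)$ such that, for all spans $(x,y)$,
$$xg=yh\iff(x,y)\preceq(p,q).$$
This condition determines the class $[p,q]$.

If $\mathcal C$ has weak pullbacks, $\mathsf{Span}^\sim\mathcal C$ is the locally ordered category with the objects of $\mathcal C$ and with arrows $[f,g]$. Its identities are $[1,1]$, and its composition is
$$[f,g]\,[h,k]=[pf,qk],\qquad (p,q)\text{ a weak pullback of }g,h.$$
If $\mathcal C$ also has finite products, the tensor product is $[f,g]\otimes[h,k]=[f\times h,\,g\times k]$. The comonoids and coherence isomorphisms are the images of those of $\mathcal C$ under $m\mapsto[1,m]$. The monoids are given by the reversed spans.

We prove the following statement, which contains Theorem A.

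> **Theorem 1.** For a cartesian bicategory $\mathcal B$, the following are equivalent.
>
> **(i)** $\mathcal B$ has enough maps and choice.
>
> **(ii)** $\operatorname{Map}\mathcal B$ has weak pullbacks, and $\Phi[f,g]=f^\circ g$ defines an identity-on-objects isomorphism of cartesian bicategories $\mathsf{Span}^\sim\operatorname{Map}\mathcal B\to\mathcal B$.
>
> **(iii)** As a locally ordered category, $\mathcal B$ is biequivalent to $\mathsf{Span}^\sim\mathcal C$ for some category $\mathcal C$ with weak pullbacks.

## 3. Standard facts about maps

The facts in this section are due to Carboni and Walters [4] and, for products, Fox [5].

Taking right adjoints in the counit laws gives $(\iota\otimes1)\nabla=1=(1\otimes\iota)\nabla$. So (A3) gives the snake equation
$$(\eta\otimes1)(1\otimes\varepsilon)=(\iota\otimes1)\nabla\Delta(1\otimes\top)=1,$$
and likewise $(1\otimes\eta)(\varepsilon\otimes1)=1$. Hence *bending*,
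$$\mathcal B(X,Y)\to\mathcal B(X\otimes Y,I),\qquad R\mapsto\widehat R=(R\otimes1)\varepsilon, \tag{2}$$
is an order isomorphism, with inverse $P\mapsto(1\otimes\eta)(P\otimes1)$. In the same way, $R\mapsto(1\otimes R)\varepsilon$ and $R\mapsto\eta(R\otimes1)$ are order isomorphisms. Substituting the definition of $R^\circ$ and cancelling one snake gives
$$(1\otimes R^\circ)\varepsilon=(R\otimes1)\varepsilon,\qquad\eta(R^\circ\otimes1)=\eta(1\otimes R). \tag{3}$$

**Lemma 2.**

**(a)** Every left adjoint is a map, and every map $f$ satisfies $f\dashv f^\circ$.

**(b)** If $f\le g$ are maps, then $f=g$.

**(c)** In $\operatorname{Map}\mathcal B$, the object $I$ is terminal and $\otimes$ is a product, with pairing $\langle f,g\rangle=\Delta(f\otimes g)$.

*Proof.* (a) If $F\dashv G$, then (A4) for $G$ gives
$$\Delta(F\otimes F)\le FG\Delta(F\otimes F)\le F\Delta(GF\otimes GF)\le F\Delta,\qquad\top\le FG\top\le F\top.$$
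So $F$ is a map. If $f$ is a map, then (3) and (A2) give
$$(1\otimes ff^\circ)\varepsilon=(f\otimes f)\nabla\top\ \ge\ \nabla\Delta(f\otimes f)\nabla\top=\nabla f\Delta\nabla\top\ \ge\ \nabla f\top=\varepsilon,$$
$$\eta(f^\circ f\otimes1)=\iota\Delta(f\otimes f)=\iota f\Delta\ \le\ \iota f\top\iota\Delta=\iota\top\eta\ \le\ \eta.$$
Unbending gives $1\le ff^\circ$ and $f^\circ f\le1$.

(b) We have $g\le ff^\circ g\le fg^\circ g\le f$.

(c) By (a), the maps include $\Delta$, $\top$ and all isomorphisms, and they are closed under $\otimes$. A map $g\colon A\to I$ equals $g\top_I=\top_A$, so $I$ is terminal.

Put $\pi_1=1\otimes\top$ and $\pi_2=\top\otimes1$. The counit laws give $\langle f,g\rangle\pi_1=f$ and $\langle f,g\rangle\pi_2=g$. Together with (A1) they give $\Delta(\pi_1\otimes\pi_2)=1$. So every map $v$ into $X\otimes Y$ equals $v\Delta(\pi_1\otimes\pi_2)=\langle v\pi_1,v\pi_2\rangle$. ∎

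By (a) and the uniqueness of right adjoints,
$$1^\circ=1,\qquad(fg)^\circ=g^\circ f^\circ,\qquad(f\otimes g)^\circ=f^\circ\otimes g^\circ,\qquad\Delta^\circ=\nabla,\qquad\top^\circ=\iota. \tag{4}$$

## 4. Proof of Theorem 1

### (i) ⇒ (ii)

By (3) and (4), every span of maps satisfies
$$\widehat{f^\circ g}=(f^\circ\otimes1)(g\otimes1)\varepsilon=(f^\circ\otimes g^\circ)\nabla\top=\langle f,g\rangle^\circ\,\top. \tag{5}$$

**Order.** Let $(x,y)$ and $(f,g)$ be spans of maps from $X$ to $Y$. Put $u=\langle x,y\rangle$ and $v=\langle f,g\rangle$. Then

$$
\begin{aligned}
x^\circ y\le f^\circ g
&\iff u^\circ\top\le v^\circ\top &&\text{by (2) and (5)}\\
&\iff uv^\circ\text{ is total} &&\text{by (1)}\\
&\iff w\le uv^\circ\text{ for some map }w &&\text{by choice}\\
&\iff wv=u\text{ for some map }w &&\text{by (1) and Lemma 2(b)}\\
&\iff (x,y)\preceq(f,g) &&\text{by Lemma 2(c).}
\end{aligned}\tag{6}
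$$

In the third line, the implication from right to left is just $\top=w\top\le uv^\circ\top$. So $\Phi$ is well defined and is an order embedding on each hom-set.

**Surjectivity.** Let $R\colon X\to Y$. Since there are enough maps, $\widehat R=\langle f,g\rangle^\circ\top$ for some map $\langle f,g\rangle$ into $X\otimes Y$. By (2) and (5), $R=f^\circ g$.

**Composition.** Given maps $g,h$ with common codomain, use surjectivity to write $gh^\circ=p^\circ q$. By Lemma 2(b), (1) and (6), in that order,
$$xg=yh\iff yh\le xg\iff x^\circ y\le gh^\circ\iff(x,y)\preceq(p,q). \tag{7}$$
So $(p,q)$ is a weak pullback of $g,h$, and
$$\Phi[pf,qk]=f^\circ p^\circ qk=f^\circ g\,h^\circ k=\Phi[f,g]\,\Phi[h,k].$$

**Remaining structure.** By (4),
$$\Phi[1,m]=m,\qquad\Phi[m,1]=m^\circ,\qquad\Phi[f\otimes h,\,g\otimes k]=f^\circ g\otimes h^\circ k.$$
So $\Phi$ preserves identities, coherence isomorphisms, comonoids, monoids and tensor products.

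Thus $\Phi$ is an order isomorphism on hom-sets that carries each operation on spans to the corresponding operation of $\mathcal B$. This proves (ii). It also shows, with no separate check, that the operations of $\mathsf{Span}^\sim\operatorname{Map}\mathcal B$ are well defined and satisfy the axioms.

### (ii) ⇒ (iii)

Take $\mathcal C=\operatorname{Map}\mathcal B$.

### (iii) ⇒ (i)

The following two properties of a locally ordered category are invariant under biequivalence.

- **(E)** Every arrow is a right adjoint followed by a left adjoint.
- **(C)** If $1\le RS$, then $R$ lies above a left adjoint.

Both hold in $\mathsf{Span}^\sim\mathcal C$. First, $[1,m]\dashv[m,1]$ for every arrow $m$ of $\mathcal C$. Indeed, $[m,1][1,m]=[m,m]\le[1,1]$, while $[1,m][m,1]$ is the class of a weak pullback of $m,m$ and so lies above $[1,1]$. Now (E) follows from $[f,g]=[f,1][1,g]$.

For (C), suppose $[1,1]\le[f,g][h,k]=[pf,qk]$. Then $wpf=1$ for some $w$, and $wp$ witnesses $[1,wpg]\le[f,g]$.

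So (E) and (C) hold in $\mathcal B$, whose left adjoints are its maps. By (E), every arrow $X\to I$ has the form $v^\circ g$, and $g=\top$ because $I$ is terminal. Hence $\mathcal B$ has enough maps. If $R\colon X\to Y$ is total, then
$$1\le\top_X\,\iota_X=R\,(\top_Y\,\iota_X),$$
so (C) gives a map below $R$. Hence $\mathcal B$ has choice. ∎

## 5. Comparison with the earlier proof

Both proofs need the facts of Section 3. The table shows what replaces the rest of the argument in [3].

| Task | In [3] | Here |
|---|---|---|
| Factor arrows and compare spans | 4.9, 5.1, 5.2 | (5) and (6) |
| Weak pullbacks and functoriality | 6.1, 6.5, 6.7 | (7) and the two displays after it |
| Covers and the second span construction | 4.5, 6.8–6.10, 7.2, 7.4, 7.5, 7.7, 7.8 | not needed |
| Converse | 4.10, 5.4–5.7 | property (C) |

One could shorten [3] by bypassing the third row and using its Lemma 5.2 directly. The present proof also improves on that shortened argument, in two places.

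First, Lemma 5.2 constructs a witness relation, proves it total by a diagram calculation, and checks its compatibility with each leg of the span. Lemmas 4.9 and 5.1 require further calculations. Here the witness is $uv^\circ$. Its totality and its compatibility with the legs are the two rules in (1), and the one-line identity (5) is the only tensor calculation needed for all three lemmas.

Second, the converse in [3] identifies the maps and the surjective maps of $\mathsf{Span}^\sim\mathcal C$, shows that it has enough maps, and then uses the equivalence of choice with the splitting of surjections. Property (C) makes these steps unnecessary.

Several ideas are inherited. The functor $\Phi$, the use of bending to factor an arrow, and the idea behind (7) come from [3]. The middle three equivalences of (6) are the relational counterpart of the characterisation of weak subobjects in [7].

## 6. Supplement: dropping choice

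This section is not needed for Theorem 1. It shows that the same argument gives the second reconstruction result of [3].

Let $\mathcal S$ be the class of *surjective* maps, that is, maps $e$ with $e^\circ\top=\top$. The category $\mathsf{Span}^{\mathcal S}\operatorname{Map}\mathcal B$ is defined like $\mathsf{Span}^\sim\operatorname{Map}\mathcal B$, except that $(x,y)$ lies below $(f,g)$ when $(ex,ey)\preceq(f,g)$ for some $e\in\mathcal S$.

**Proposition 3.** If $\mathcal B$ has enough maps and $\operatorname{Map}\mathcal B$ has weak pullbacks, then $[f,g]\mapsto f^\circ g$ is an isomorphism of cartesian bicategories $\mathsf{Span}^{\mathcal S}\operatorname{Map}\mathcal B\to\mathcal B$.

*Proof.* The paragraphs "Surjectivity" and "Remaining structure" did not use choice. Neither did the right-to-left implications in (6), nor the first two equivalences in each of (6) and (7).

For composition, let $(p,q)$ be a weak pullback of $g,h$, and write $gh^\circ=x^\circ y$. The first two equivalences in (7) give $p^\circ q\le gh^\circ$ and $xg=yh$. The latter gives $(x,y)\preceq(p,q)$, so $gh^\circ=x^\circ y\le p^\circ q$. Hence $gh^\circ=p^\circ q$, and composition is preserved as before.

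For the order, take $u,v$ as in (6). We must show that $u^\circ\top\le v^\circ\top$ exactly when $eu=wv$ for some $e\in\mathcal S$ and some map $w$. If the inequality holds, then $uv^\circ$ is total. A weak pullback $(e,w)$ of $u,v$ then satisfies $eu=wv$ and
$$e^\circ\top=e^\circ w\top=uv^\circ\top=\top.$$
Conversely, given such $e$ and $w$, we have $u^\circ\top=u^\circ e^\circ\top=v^\circ w^\circ\top\le v^\circ\top$. ∎

**Remark.** Theorem 7.5 of [3] says that, given enough maps, such an isomorphism exists exactly when $\mathcal B$ is *tame*. There, tameness means that a commuting square $pg=qh$ is a weak pullback if and only if $gh^\circ=p^\circ q$. A tame $\mathcal B$ has weak pullbacks of maps, obtained by factoring $gh^\circ$, so Proposition 3 gives the reconstruction.

For the reverse implication, tameness should be weakened to "weak pullbacks exist and satisfy $gh^\circ=p^\circ q$". That implication then follows from the proof above. The literal definition is too strong. For a surjective map $e$, identity (5) gives $\widehat{e^\circ e}=(e\Delta)^\circ\top=\nabla e^\circ\top=\varepsilon$, so $e^\circ e=1$. Literal tameness would make $(e,e)$ a weak pullback of $1,1$, and so $e$ would split. This fails for $\mathbb Z\to\mathbb Z/2$ in the relations of abelian groups, although Proposition 3 applies there. Theorem A is unaffected.
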